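\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Local environment of sodium diffused into amorphous silica: A rigorous statistical mechanics study}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We have studied analytically whether sodium ions that diffuse into amorphous silica acquire the local environment they have in a glass quenched from the melt. For a site model with arbitrary site structure and arbitrary interactions between the ions, we prove upper and lower bounds on the distance between the two distributions of environments, at every concentration and film thickness. In a frozen network this distance equals, up to an explicit error, the fraction of melt environments that are too rare in pure silica to accommodate the ions. The equivalence suggested by experiment and simulation thus holds below a crossover concentration, which we determine. Above it, the equivalence fails for every diffusion protocol until the network itself relaxes.
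\end{abstract}

\maketitle

\section{Introduction}

Ions enter glasses through their surfaces in many practical situations, such as chemical strengthening, waveguide fabrication and the contamination of oxide layers. The properties of the product depend on the sites these ions occupy, which are often described with data from a melted glass of the same composition. It is therefore important to know when the two preparations give the same local structure.

The alkali sites of melt-quenched silicates have been studied extensively. EXAFS led to the modified random network \cite{greaves} and to the dynamic structure model, in which the ions shape their own sites and the network keeps a memory of them \cite{maass,bunde}. Molecular dynamics (MD) has identified the sites one by one and found them only slightly more numerous than the ions \cite{lammert}. Transport theories treat them as a random energy landscape filled according to Fermi statistics, often leaving out the Coulomb interaction between the ions \cite{kirchheim,leiber}.

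For ions introduced after the network has formed, the evidence is divided. Mazzara {\it et al.} found by EXAFS that sodium diffused into silica has nearly the same neighbor distances as in quenched glasses \cite{mazzara}, and these distances do not depend on the concentration \cite{films}. Rarivomanantsoa, Jund and Jullien reached the same agreement by MD at the composition Na$_2$Si$_{10}$O$_{21}$, for distances and bond angles \cite{rjj}. Simulated ion exchange, however, gives structures that differ from those of melted glasses \cite{tandia,wang}. These comparisons are made case by case, and we know of no criterion that decides between the two outcomes.

In this study we derive such a criterion for interacting ions in a site model. We compare the full distributions of environments, so that all local observables of the network around an ion are controlled at once. We first treat a frozen network of independent sites, then lower temperatures and correlated sites, and finally a network that relaxes, which is the situation of Ref.~\cite{rjj}.

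\section{Analytical method}

We divide the sample into $M$ cells, called sites, each holding $n_i=0$ or $1$ sodium ion. Their positions are arbitrary, so films and bulk samples are treated alike. The coordinates of a cell are split into two groups. The variable $x_i$ collects those that freeze at the fictive temperature $T_f$, such as the ring topology. The variable $y_i$ collects those that remain fast: the position of the ion, the displacements of its neighbors, and any bond that can still break or form. The potential inside a cell is arbitrary.

Let $\mu$ be the distribution of $x_i$ in pure silica. The $x_i$ are independent unless stated otherwise. Let $w(x)>0$ be the ratio of the partition functions over $y$ with and without an ion, so that $\ln w$ is the binding free energy in units of $k_BT_f$. Absorbing a constant into the chemical potential, we set $\av{w}_\mu=1$ and define the probability distribution
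\begin{equation}
\nu(dx)=w(x)\,\mu(dx).
\end{equation}
The ions interact through a finite energy $V(n)$, in the same units, which includes the chemical potential. It may be long ranged, many-body, attractive or repulsive. In a given network $X=(x_1,\dots,x_M)$ their equilibrium distribution is
\begin{equation}
K(n|X)=Z(X)^{-1}e^{-V(n)}\prod_i w(x_i)^{n_i}.
\label{K}
\end{equation}

In the melt, the network equilibrates together with the ions. In the diffused glass, it freezes before they arrive. The two preparations are therefore described by
\begin{align}
P(dX,n)&\propto e^{-V(n)}\prod_i w(x_i)^{n_i}\mu(dx_i),\label{P}\\
Q(dX,n)&=K(n|X)\prod_i\mu(dx_i),\label{Q}
\end{align}
with chemical potentials that may differ. These are the planted and quenched ensembles of the theory of disordered systems \cite{zk}. Let $N$ be the mean number of ions under $Q$, and $c=N/M$. The environment of an ion has the distribution
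\begin{equation}
\nu_Q(A)=\frac1N\sum_i Q(n_i=1,\ x_i\in A),
\end{equation}
and $\nu_P$ is defined in the same way. By Eq.~(\ref{P}), given $n$, the $x_i$ of the melt are independent, with distribution $\nu$ on occupied sites and $\mu$ on empty ones. Hence $\nu_P=\nu$ for every $V$ and every composition.

We measure the difference between the two glasses by the total variation distance
\begin{equation}
\delta=\|\nu_Q-\nu_P\|=\sup_A|\nu_Q(A)-\nu_P(A)|.
\end{equation}
Given $x_i$ and $n_i=1$, the fast variables have the same distribution in both glasses, so including them does not change $\delta$. Thus $\delta$ is the largest difference between the two averages of any observable of an occupied cell with values in $[0,1]$. This covers the cumulative distributions of Na--O and Na--Si distances, bond angles and coordination numbers.

As a reference we use ideal ions, which interact only through site exclusion. At concentration $a\in(0,1)$ they occupy a site with the Fermi probability $f_a=zw/(1+zw)$, where $z$ is fixed by $\av{f_a}_\mu=a$ \cite{kirchheim}. Their environment has the distribution $\nu_a=f_a\mu/a=g_a\nu$, with
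\begin{equation}
g_a=\frac1{\theta+aw},\qquad \theta=\frac az=\Big\langle\frac1{1+zw}\Big\rangle_\nu\in(0,1).
\end{equation}
Writing $(\cdot)_+$ for the positive part, we obtain
\begin{equation}
\delta_0(a)=\|\nu_a-\nu\|=\av{(1-g_a)_+}_\nu .
\label{d0}
\end{equation}

To compare interacting and ideal ions we use the relative entropy $D(\alpha\|\beta)=\int\ln(d\alpha/d\beta)\,d\alpha$. It is jointly convex, obeys the chain rule, cannot increase when the same random map is applied to both arguments, and satisfies Pinsker's inequality $\|\alpha-\beta\|\le\sqrt{D/2}$ \cite{cover}. The next step is a form of the Gibbs--Bogoliubov argument. It holds for any distribution of $X$, any positive weights, and any bounded $V$, even one that depends on $X$.

Let $K_0(n|X)$ describe ideal ions in the same networks, with occupation probabilities $f_i=f(x_i)$ and a fugacity $z$ chosen to give the same mean number $N$. Define the correlation energy per ion
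\begin{equation}
\kappa=\frac1N\,\E\big[\av{V}_{K_0}-\av{V}_K\big],
\label{kappa}
\end{equation}
where $\E$ averages over $X$. For independent sites, the first term is the energy of ions placed at random. Since $\ln(K/K_0)=-V-\ln z\sum_i n_i$ up to a function of $X$, and the mean numbers agree,
\[
\E\big[D(K\|K_0)+D(K_0\|K)\big]=\kappa N .
\]
In particular $\kappa\ge0$. Let $p_i=K(n_i=1|X)$. Because $K_0$ is a product, $D(K\|K_0)$ is at least the sum of the one-site relative entropies. Each of these is at least $p_i\ln(p_i/f_i)-p_i+f_i$. The linear terms cancel on average, and
\begin{equation}
\frac1N\sum_i\E\Big[p_i\ln\frac{p_i}{f_i}\Big]\le\kappa .
\label{gb}
\end{equation}
The left side is the relative entropy between two probability distributions of the pair $(i,X)$. Keeping only $x_i$ and using Pinsker's inequality gives
\begin{equation}
\|\nu_{\rm int}-f\bar\mu/c\|\le\sqrt{\kappa/2}.
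\label{pinsker}
\end{equation}
Here $\nu_{\rm int}$ is the environment distribution of the interacting ions, and $\bar\mu$ is the distribution of $x_i$ averaged over the sites.

\section{Results}

We begin with a limit that no diffusion protocol can overcome. A site holds at most one ion. Whatever the temperature, the duration or the dynamics of the insertion, a frozen network therefore satisfies $c\,\nu_Q(A)\le\mu(A)$. Choosing $A=\{cw>1\}$ gives
\begin{equation}
\delta\ge\nu(A)-\frac{\mu(A)}c=\varphi(c)\equiv\Big\langle\Big(1-\frac1{cw}\Big)_+\Big\rangle_\nu .
\label{cap}
\end{equation}
The set $A$ consists of the environments that are more numerous among the ions of the melt than among all the sites of pure silica. Similar truncations govern approximate rejection sampling \cite{block}.

Our main result is that equilibrium diffusion at $T_f$ nearly attains this limit, even for strongly interacting ions. Let $s$ be an upper bound on the probability density of $\ln w$ under $\nu$, so that $1/s$ measures the spread of the binding energies. For every $M$, $c$ and $V$,
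\begin{equation}
\boxed{\ \delta_0(c)\le\delta\le\delta_0(c)+s\big(\kappa+\sqrt{\kappa/2}\big)\ }
\label{main}
\end{equation}
and
\begin{equation}
\varphi(c)\le\delta_0(c)\le\Big\langle\frac{cw}{1+cw}\Big\rangle_\nu\le\varphi(c)+s .
\label{bracket}
\end{equation}
The lower bounds do not require $s$ to be finite. The two sides of Eq.~(\ref{main}) coincide for ideal ions.

The proof starts from the cavity decomposition \cite{mpv}. For a given site $i$ we have $Z=Z_0+w(x_i)Z_1$, where $Z_0,Z_1>0$ do not depend on $x_i$. Hence $p_i$ is a Fermi function of $w(x_i)$ with fugacity $Z_1/Z_0$. In other words $p_i=f_{a_i}(x_i)$, where $a_i$, the average of $p_i$ over $x_i$, depends only on the other sites. Let $a$ denote $a_i$ at a uniformly chosen site, and let $\E$ include this choice. Since $a_i$ and $x_i$ are independent,
\begin{equation}
\nu_Q=\frac1c\,\E[a\,\nu_a],\qquad \E[a]=c .
\label{mix}
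\end{equation}
The interactions thus enter only through the fluctuations of $a$.

For the lower bound, fix $A=\{w>\tau\}$ and set $m(a)=a\nu_a(A)=\av{1_Af_a}_\mu$. Differentiating $m$ and $a$ with respect to $\ln z$ gives
\[
m'(a)=\frac{\av{1_Af_a(1-f_a)}_\mu}{\av{f_a(1-f_a)}_\mu}.
\]
This is the probability of $A$ under the distribution proportional to $w(1+zw)^{-2}\mu$. Increasing $z$ to $z'$ multiplies that distribution by $[(1+zw)/(1+z'w)]^2$, which decreases with $w$, so the probability of $A$ cannot increase. Hence $m$ is concave. Jensen's inequality and Eq.~(\ref{mix}) give
\begin{equation}
\nu_Q(w>\tau)\le\nu_c(w>\tau)\quad\text{for all }\tau .
\label{order}
\end{equation}
The set $\{g_c<1\}$ has this form, with $\tau=(1-\theta)/c$. On it, $\nu(A)-\nu_Q(A)\ge\nu(A)-\nu_c(A)=\delta_0(c)$, which proves the lower bound.

For the upper bound we need the variation of $\delta_0$. It is the maximum over $\tau$ of $\nu(A)-m(a)/a$. Since $m$ is concave and $m(0)=0$, $\delta_0$ is nondecreasing. Denote $d/d\ln a$ by a dot. We have $\dot g_a=-g_a^2(\dot\theta+aw)$, which is bounded, and $\av{\dot g_a}_\nu=0$ implies $\dot\theta\le0$. The event $g_a=1$ has probability zero when $s$ is finite. Equation~(\ref{d0}) therefore gives
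\begin{align*}
\dot\delta_0&=\av{1_{g_a<1}\,g_a^2(\dot\theta+aw)}_\nu
\le\Big\langle\frac{aw\,1_{aw>1-\theta}}{(\theta+aw)^2}\Big\rangle_\nu\\
&\le s\int_{1-\theta}^\infty\frac{dv}{(\theta+v)^2}=s,
\end{align*}
where $v=aw$ and $d\ln w=dv/v$. Setting $u=a/c$, we conclude that $\delta_0(a)\le\delta_0(c)+s(\ln u)_+$. By Eq.~(\ref{mix}) and the convexity of the distance,
\[
\delta\le\E[u\,\delta_0(a)]\le\delta_0(c)+s\,\E[u(\ln u)_+].
\]
Averaging over $x_i$ in Eq.~(\ref{gb}) replaces $p_i$ by $a_i$ and $f_i$ by $c$. By joint convexity, $\E[u\ln u]\le\kappa$. Since $\E[u]=1$, Pinsker's inequality gives $\E(1-u)_+\le\sqrt{\kappa/2}$. Finally $u(\ln u)_+\le u\ln u+(1-u)_+$, which proves Eq.~(\ref{main}).

The first two inequalities of Eq.~(\ref{bracket}) follow from Eq.~(\ref{d0}) and $0<\theta<1$. The third follows from
\[
\int_0^\infty\Big[\frac v{1+v}-\Big(1-\frac1v\Big)_+\Big]\frac{dv}v=\ln2+(1-\ln2)=1,
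\]
whose integrand is nonnegative.

Three consequences follow. First, by Eq.~(\ref{order}), interactions of either sign can only move the ions toward shallower sites than ideal ions at the same concentration. Bounds on a mean local energy that hold whatever the other couplings are known for disordered Ising models \cite{okuyama}, whereas Eq.~(\ref{order}) orders the whole distribution. Second, $\delta_0(c)>0$ unless $w$ is constant, so the two glasses are never exactly equivalent. Third, Eq.~(\ref{pinsker}) also gives $\delta\le\delta_0(c)+\sqrt{\kappa/2}$. With Eq.~(\ref{bracket}), this shows that they become equivalent when $c$ and $\kappa$ tend to zero, for any distribution of sites.

To locate the crossover between agreement and disagreement, we note that
\begin{equation}
0\le\nu(cw>1)-\varphi(c)=\Big\langle\frac{1_{cw>1}}{cw}\Big\rangle_\nu=\frac{d\varphi}{d\ln c}\le s .
\label{slope}
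\end{equation}
Together with Eqs.~(\ref{main}) and (\ref{bracket}), this yields
\begin{equation}
\big|\delta-\nu(cw>1)\big|\le s\big(1+\kappa+\sqrt{\kappa/2}\big).
\label{law}
\end{equation}
The crossover therefore occurs when $\ln(1/c)$ passes through the distribution of $\ln w$ in the melt. The mean of that distribution is $D(\nu\|\mu)$, the entropy cost of forming a sodium site.

For Gaussian site energies \cite{kirchheim,leiber}, $\ln w$ has variance $\sigma^2$, with mean $-\sigma^2/2$ under $\mu$ and $+\sigma^2/2$ under $\nu$. With $\Phi$ the standard normal distribution function, Eq.~(\ref{law}) becomes
\begin{equation}
|\delta-\Phi(\xi)|\le\frac{1+\kappa+\sqrt{\kappa/2}}{\sigma\sqrt{2\pi}},\qquad \xi=\frac\sigma2+\frac{\ln c}\sigma .
\label{gauss}
\end{equation}
For large $\sigma$, the distance rises from 0 to 1 around $c^*=e^{-\sigma^2/2}$, along a curve that is the same for all interactions with $\kappa\ll\sigma$. The scale $e^{-D}$ is familiar from the freezing of the random energy model \cite{derrida} and from importance sampling \cite{cd}. What Eq.~(\ref{gauss}) adds is the full crossover for an extensive number of interacting particles.

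For moderate $\sigma$ the error term is not small, but the lower bound $\varphi(c)=\Phi(\xi)-\Phi(\xi-\sigma)/c$ remains useful. As an illustration, $\sigma=3$ and $c=0.1$ give $\delta\ge0.65$ for any protocol.

These bounds require control of $\kappa$, which is available for unscreened Coulomb forces. Take sites separated by at least $d_0$, with a neutralizing background and, apart from the chemical potential,
\[
V=\frac\ell2\sum_{i\ne j}\frac{(n_i-c)(n_j-c)}{r_{ij}},
\]
where $\ell$ is the Bjerrum length. For any geometry,
\begin{equation}
\kappa\le3.5\,c^{1/3}\,\ell/d_0 .
\label{coul}
\end{equation}
Indeed, $V$ has zero mean for randomly placed ions, so it suffices to bound it from below, which we do in the manner of Onsager \cite{onsager}. Write $1/r=(1-e^{-r/\lambda})/r+e^{-r/\lambda}/r$. The first kernel has a positive Fourier transform and equals $1/\lambda$ at the origin. It contributes at least $-(\ell/2\lambda)\sum_i(n_i-c)^2$, whose mean is at least $-\ell N/2\lambda$.

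For the second kernel we use $(n_i-c)(n_j-c)\ge-c(n_i+n_j)$. This kernel is subharmonic away from the origin, so its value at site $j$ is at most its mean over the ball of radius $d_0/2$ around $j$. These balls are disjoint, and hence
\[
\sum_{j\ne i}\frac{e^{-r_{ij}/\lambda}}{r_{ij}}\le\frac{4\pi\lambda^2}{\pi d_0^3/6}=\frac{24\lambda^2}{d_0^3}.
\]
Any state of mean concentration $c$ thus has $-\av V/N\le\ell\,(1/2\lambda+24c\lambda^2/d_0^3)$. The choice $\lambda^3=d_0^3/96c$ gives Eq.~(\ref{coul}).

In experiments the ions usually diffuse well below $T_f$. We therefore let the ions of both glasses equilibrate in their frozen networks at a temperature $T\le T_f$, at the concentration $c$ of the melt. We take the site energies to be independent of temperature, so the weights become $w^b$ with $b=T_f/T$. Let $\kappa_q$ and $\kappa_d$ be the correlation energies of the quenched and diffused glasses in units of $k_BT$, and $\delta_T$ the distance between their environment distributions. For $s\le1$,
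\begin{equation}
-\sqrt{\frac{\kappa_q}2}\le\delta_T-\varphi(c)\le s\ln\frac es+\sqrt{\frac{\kappa_q}2}+\sqrt{\frac{\kappa_d}2}.
\label{lowT}
\end{equation}
When the correlation energies are small, the crossover is thus the same at all temperatures below $T_f$.

To prove this, note that the sites of the quenched glass have the mean distribution $\mu_q=(1-c)\mu+c\nu$. By Eq.~(\ref{pinsker}), the two environment distributions lie within $\sqrt{\kappa_q/2}$ of $\nu_q=f_q\mu_q/c$ and within $\sqrt{\kappa_d/2}$ of $\nu_d=f_d\mu/c$. Here $f_q$ and $f_d$ are Fermi functions of $w^b$ that normalize these distributions.

The function $f_*=cw/(1-c+cw)$ satisfies $f_*\mu_q=c\nu$. The ratio of the odds $f_q/(1-f_q)$ and $f_*/(1-f_*)$ is proportional to $w^{b-1}$. So $f_q-f_*$, which has zero mean under $\mu_q$, can change sign only once, from negative to positive. It follows that $\nu_q(cw>1)\ge\nu(cw>1)$. The diffused glass gives this set a probability of at most $\mu(cw>1)/c$, and the lower bound follows.

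For the upper bound, $f_d$ increases with $w$, so $\av{f_d}_{\mu_q}\ge\av{f_d}_\mu=c$ and therefore $f_q\le f_d$. Hence $\nu_q-\nu_d\le f_q\nu$. For any $\tau>0$ we have $wf_q\le\tau f_d+(w-\tau)_+$, so that
\[
\|\nu_q-\nu_d\|\le\av{wf_q}_\mu\le c\tau+\varphi(1/\tau).
\]
Taking $\tau=s/c$ and using Eq.~(\ref{slope}) bounds the right side by $\varphi(c)+s+s\ln(1/s)$. This proves Eq.~(\ref{lowT}).

With Coulomb forces, Eq.~(\ref{coul}) applies to both $\kappa_d$ and $\kappa_q$, with $\ell$ evaluated at $T$. For $\kappa_q$ we must check that ideal ions in the quenched network have $\av V\le0$. Given the occupations $n'$ of the melt, their occupations are independent, with means $c+\zeta(n_i'-c)$ where $\zeta=\av{f_q}_\nu-\av{f_q}_\mu$. Their mean energy is therefore $\zeta^2$ times that of $n'$. The latter is not positive, as follows from $\kappa\ge0$ in the case $w\equiv1$, which describes the distribution of $n'$.

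The independence of the sites can also be relaxed. Return to $T=T_f$, and let the environments $x_i$ overlap and be correlated, each with distribution $\mu$. Suppose only that $x_i$ is independent of the collection of all $x_j$ outside a neighborhood $B_i$. Call an ion isolated if no other ion lies in its neighborhood. The energy $V$ may now depend, in a bounded way, on the environments of the ions that are not isolated. Equations~(\ref{P}) and (\ref{Q}) are kept, with the product of the $\mu(dx_i)$ replaced by the joint distribution. If $\chi$ is the fraction of ions that are not isolated in the melt, then
\begin{equation}
|\delta-\delta_0(c)|\le\chi+\sqrt{\kappa/2}.
\label{corr}
\end{equation}
Indeed, for an isolated ion the weight in Eq.~(\ref{P}) is $w(x_i)$ times a factor independent of $x_i$. Its environment has distribution $\nu$, so $\|\nu_P-\nu\|\le\chi$. Equation~(\ref{pinsker}) gives $\|\nu_Q-\nu_c\|\le\sqrt{\kappa/2}$, and the triangle inequality completes the proof.

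We have also analyzed a network that can relax, again with independent sites at $T_f$. Exactly $N$ ions start in an arbitrary configuration $n^0$ of a pure silica film, for instance in its outermost sites. They hop with any bounded rates that satisfy detailed balance for Eq.~(\ref{K}). In the spirit of the dynamic structure model \cite{maass}, each $x_i$ is redrawn at rate $\gamma$, from $\nu$ if the site is occupied and from $\mu$ if it is empty. The distance $\delta(t)$ to the melt then obeys
\begin{gather}
\delta(t)\ge e^{-\gamma t}\,\varphi(ce^{-\gamma t}),\label{tlow}\\
\frac1t\int_0^t\delta(t')\,dt'\le\sqrt{\frac F{2\gamma t}},\label{tup}
\end{gather}
where
\[
F=D(\mu\|\nu)+\ln\frac ec+\frac{V(n^0)-\min V}N
\]
and the minimum is over configurations of $N$ ions. Above the crossover, the memory of the preparation thus lasts at least a time of order $1/\gamma$, however fast the ions move. On time average it is erased for $t\gg F/\gamma$, at any concentration. The film thickness enters only through the initial energy per ion.

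For Eq.~(\ref{tlow}), let $\rho_t$ be the distribution of $x_i$ averaged over the sites, and $\nu_t$ that of the environment of an ion. Hopping does not change $\rho_t$, and exactly $N$ sites are occupied, so $d\rho_t/dt=\gamma[(1-c)\mu+c\nu-\rho_t]$. Therefore
\[
c\nu_t\le\rho_t=\mu+c(1-e^{-\gamma t})(\nu-\mu).
\]
This gives $\nu(A)-\nu_t(A)\ge e^{-\gamma t}\nu(A)-\mu(A)/c$, and we choose $A=\{ce^{-\gamma t}w>1\}$.

For Eq.~(\ref{tup}) we use the entropy production method \cite{gpv}. Let $H(t)$ be the relative entropy of the state with respect to $P$ restricted to $N$ ions. Since $\binom MN\le(e/c)^N$,
\[
H(0)=ND(\mu\|\nu)-\ln P(n^0)\le NF .
\]
Hopping and redrawing both preserve $P$, so neither increases $H$. By the chain rule, redrawing site $i$ lowers $H$ by the conditional relative entropy $\Delta_i$ of $x_i$ given all the other variables. Keeping only the occupied sites and using convexity,
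\[
\sum_i\Delta_i\ge ND(\nu_t\|\nu)\ge2N\delta(t)^2 .
\]
Now generate the moves with a Poisson clock of constant rate $\Lambda$, larger than the total rate. Each tick redraws a given site with probability $\gamma/\Lambda$. Counting only the first tick in an interval $h$ and using convexity again,
\[
H(t+h)\le H(t)-\frac\gamma\Lambda\big(1-e^{-\Lambda h}\big)\,2N\delta(t)^2 .
\]
Summing over intervals and letting $h\to0$ gives $\int_0^t\delta^2\,dt'\le F/2\gamma$. Equation~(\ref{tup}) follows from the Cauchy--Schwarz inequality.

These results suggest an interpretation of the earlier observations, although they do not prove it for the real material. The simulation of Ref.~\cite{rjj} ran near 2800~K. Its silicon atoms diffused, and its fraction of non-bridging oxygens rose from 1\% to 8.9\%. This corresponds to the relaxing regime of Eq.~(\ref{tup}), where agreement is expected at any concentration, and it carries no information about a frozen network.

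For a frozen network, Eq.~(\ref{cap}) can be put in a form that needs only data on the melted glass. Let that glass contain, per ion, $v_A$ empty sites whose environment lies in a set $A$. Empty sites have distribution $\mu$, so $v_A=(1-c)\mu(A)/c$ and
\begin{equation}
\delta\ge\nu(A)-\frac{v_A}{1-c}.
\end{equation}
If empty alkali sites are as scarce at small $c$ as they are in the lithium silicates of Ref.~\cite{lammert}, then $\delta$ is close to one. The agreement of the EXAFS distances \cite{mazzara,films} would then mean either that the network adapts locally to the ions, or that these distances are set by the fast variables and are insensitive to the frozen ones.

\section{Conclusion}

This work addressed the observation that sodium diffused into amorphous silica has the local environment found in quenched glasses \cite{mazzara,rjj}. Within a site model, we have replaced this observation by a quantitative law for the whole distribution of environments, valid for arbitrary interactions between the ions.

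In a frozen network, the distance between the two glasses is at least its value for ideal ions, and exceeds it by at most $s(\kappa+\sqrt{\kappa/2})$. For broadly distributed binding energies it follows a crossover that does not depend on the interactions and that no diffusion protocol can postpone. For weakly correlated ions the crossover persists at lower temperatures and in networks with finite-range correlations. Above it, agreement requires relaxation of the network, and we have bounded the time this takes from both sides.

The proofs concern the site model and not a particular atomistic force field. They assume the same fictive temperature for both preparations, and they do not address Na--Na pair correlations. No simulation was performed. A direct test would be to repeat the deposition of Ref.~\cite{rjj} with the slow network coordinates held fixed, and to compare the distributions of binding energies as the sodium content is varied.

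\end{document}
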